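\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\MR}{\mathscr M_{\mathcal R}}
\newcommand{\MB}{\mathscr M_{\mathcal B}}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Sharp regularity of the strong maximal operators]
{The sharp range of regularity and continuity for the multilinear
strong maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\ge1$, $1<p_1,\ldots,p_m,p<\infty$ and $1/p=\sum_{i=1}^m1/p_i$.
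We determine all orders of smoothness $s>0$ which are preserved by the
multilinear strong maximal operator
$$\MR(\vec f)(x)=\sup_{x\in R\in\mathcal R}\prod_{i=1}^m
\frac1{|R|}\int_R|f_i(y)|\,dy,$$
where $\mathcal R$ consists of the axis-parallel rectangles of $\R^d$.
This operator is bounded and continuous from
$W^{s,p_1}\times\cdots\times W^{s,p_m}$ to $W^{s,p}$ if and only if
$s<1+1/p$, and the same criterion holds on Besov and Triebel--Lizorkin
spaces. Earlier results required $s\le1$. For $1<s<1+1/p$ the operator
even improves the fine index: it maps
$F_s^{p_1,\infty}\times\cdots\times F_s^{p_m,\infty}$ into $F_s^{p,1}$.
We also obtain an endpoint estimate at $s=1+1/p$, and bounds of order
$s>1$ for the centered and uncentered Hardy--Littlewood maximal operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hardy--Littlewood maximal functions}
For $f\in L^1_{\rm loc}(\R^d)$, let $\mathcal Mf(x)$ be the supremum of
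the averages of $|f|$ over the balls centered at $x$. Its uncentered
version is denoted by $\tM f$. How much of the smoothness of $f$ survives
in these functions? Kinnunen \cite{Ki} proved that $\mathcal M$ is bounded
on $W^{1,p}(\R^d)$ for $p>1$, and Luiro \cite{Lu1} proved that it is
continuous there. Korry \cite{Ko1,Ko2} obtained the boundedness on the
Bessel potential spaces $W^{s,p}(\R^d)$ and the Triebel--Lizorkin spaces
$F_s^{p,q}(\R^d)$ for $0<s<1$ and $1<p,q<\infty$. The corresponding
continuity is due to Luiro \cite{Lu2}. Much of the later work concerns the
endpoint space $W^{1,1}$ and the question of Haj{\l}asz and Onninen
\cite{HO}; see \cite{Ta,AL,Ku} for $d=1$ and the recent preprint \cite{OA}
for centered disks in the plane.

Beyond the first derivative, the known results are mostly negative. The
maximal function of a smooth function may have corners, so there is no
bound on $W^{2,p}$ for $p>1$. Weigt \cite{We} showed that the natural
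$L^1$ bound for the second derivative of the (signed) uncentered maximal
function on $\R$ fails as well, although it holds for even functions which
decrease away from the origin. Positive results for higher differences of
discrete maximal functions of characteristic functions can be found in
\cite{LMPW} and the references there.

A corner, however, belongs locally to $W^{s,p}$ for every $s<1+1/p$. For
the model operator $f\mapsto|f|$, boundedness does hold up to this
threshold, by theorems of Bourdaud and Meyer \cite{BM} and Oswald
\cite{Os}; see also \cite{Sa}. We are not aware of an earlier boundedness
theorem for $\mathcal M$ or $\tM$ with $1<s<1+1/p$, even when $d=1$.

\subsection{Multilinear strong maximal operators}
Let $\mathcal R$ be the family of bounded open rectangles of $\R^d$ whose
sides are parallel to the axes. For $\vec f=(f_1,\ldots,f_m)$, Grafakos,
Liu, P\'erez and Torres \cite{GLPT} introduced the operator
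$$\MR(\vec f)(x)=\sup_{x\in R\in\mathcal R}\prod_{i=1}^m
\frac1{|R|}\int_R|f_i(y)|\,dy.$$
For $m=1$ it is the strong maximal operator $\mathcal M_{\mathcal R}$ of
Jessen, Marcinkiewicz and Zygmund \cite{JMZ}. In the whole paper,
functions are real valued, $d,m\ge1$, and
\begin{equation}\label{1.1}
1<p_1,\ldots,p_m,p<\infty,\qquad \frac1p=\sum_{i=1}^m\frac1{p_i}.
\end{equation}
We call $\MR$ bounded from $Y_1\times\cdots\times Y_m$ to $X$ if
$\|\MR(\vec f)\|_X\le C\prod_i\|f_i\|_{Y_i}$. The work closest to ours is
the following theorem of Liu, Xue and Yabuta.

\begin{theoremA}[\cite{LXY}]
The operator $\MR$ is bounded and continuous from
$W^{1,p_1}\times\cdots\times W^{1,p_m}$ to $W^{1,p}$. If $0<s<1$ and
$1<q<\infty$, it is also bounded and continuous from
$\prod_iB_s^{p_i,q}$ to $B_s^{p,q}$ and from $\prod_iF_s^{p_i,q}$ to
$F_s^{p,q}$.
\end{theoremA}

Theorem A, like the theorems of Kinnunen and Korry, rests on a pointwise
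bound for the first differences of the maximal function. The analogous
bound for second differences is false, and this confines the method to
$s\le1$. Our purpose is to remove this restriction and to find the exact
range of $s$.

\subsection{Main results}
The spaces below are the inhomogeneous spaces on $\R^d$, and
$W^{s,p}=F_s^{p,2}$.

\begin{theorem}[\textbf{Properties on Sobolev spaces}]\label{thm1}
Let $s>0$. Then $\MR$ is bounded and continuous from
$W^{s,p_1}\times\cdots\times W^{s,p_m}$ to $W^{s,p}$ if and only if
$s<1+1/p$.
\end{theorem}

\begin{theorem}[\textbf{Properties on Besov spaces}]\label{thm2}
Let $s>0$ and $1\le q<\infty$.
\begin{enumerate}
\item[(i)] $\MR$ is bounded and continuous from $\prod_iB_s^{p_i,q}$ to
$B_s^{p,q}$ if and only if $s<1+1/p$.
\item[(ii)] $\MR$ is bounded from $\prod_iB_{1+1/p}^{p_i,1}$ to
$B_{1+1/p}^{p,\infty}$. The target cannot be replaced by
$B_{1+1/p}^{p,q}$.
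\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Properties on Triebel--Lizorkin spaces}]\label{thm3}
Let $s>0$ and $1<q<\infty$.
\begin{enumerate}
\item[(i)] $\MR$ is bounded and continuous from $\prod_iF_s^{p_i,q}$ to
$F_s^{p,q}$ if and only if $s<1+1/p$.
\item[(ii)] If $1<s<1+1/p$, then $\MR$ is bounded from
$\prod_iF_s^{p_i,\infty}$ to $F_s^{p,1}$, and continuous from
$\prod_iF_s^{p_i,q}$ to $F_s^{p,1}$.
\end{enumerate}
\end{theorem}

Part of the argument does not use the geometry of rectangles.

\begin{definition}[\textbf{Admissible bases}]
A nonempty family $\mathcal B$ of measurable subsets of $\R^d$ of positive
measure is \emph{admissible} if there is $C>0$ such that each
$Q\in\mathcal B$ lies in some $R\in\mathcal R$ with $0\in R$ and
$|R|\le C|Q|$. We put
$$\MB(\vec f)(x)=\sup_{Q\in\mathcal B}\prod_{i=1}^m
\frac1{|Q|}\int_Q|f_i(x+y)|\,dy.$$
\end{definition}

The operators $\MR$, $\mathcal M$ and $\tM$, and the multilinear versions
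of the last two, are of this form.

\begin{theorem}[\textbf{Properties for general bases}]\label{thm4}
Let $\mathcal B$ be admissible. Then $\MB$ is
\begin{enumerate}
\item[(i)] bounded and continuous from $\prod_iB_s^{p_i,q}$ to
$B_s^{p,q}$ if $1\le q<\infty$ and $0<s<1+1/p$;
\item[(ii)] bounded from $\prod_iB_{1+1/p}^{p_i,1}$ to
$B_{1+1/p}^{p,\infty}$;
\item[(iii)] bounded and continuous from $\prod_iF_s^{p_i,q}$ to
$F_s^{p,q}$ if $1<q<\infty$ and $0<s<1+1/\max\{p,q\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The threshold depends only on the target exponent $p$. If $m\ge2$ and
$1+1/p_i\le s<1+1/p$, then $|f_i|$ need not belong to $W^{s,p_i}$. Thus
the usual reduction to nonnegative functions is not available.

(ii) Theorem \ref{thm4} shows, for example, that $\mathcal M$ and $\tM$
are bounded and continuous on $W^{s,2}(\R^d)$ for $0<s<3/2$. For general
$\mathcal B$ we do not decide the Triebel--Lizorkin case $q>p$,
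$1+1/q\le s<1+1/p$. For $\MR$ this case is covered by Theorem \ref{thm3}.

(iii) The new content of the theorems lies in their positive parts. The
necessity of $s<1+1/p$ comes from the familiar two-bump example, as
described in \cite{We}.
\end{remark}

There are two ideas in the proofs. First, the second differences of a
supremum can be bounded from below, and Section \ref{S2} shows that for
$s<1+1/p$ a bound from one side controls the whole Besov norm. This is a
fractional $L^p$ counterpart of the elementary $L^1$ fact, used in
\cite{We}, that one sign of a second derivative controls the other.
Theorem \ref{thm4} follows in Section \ref{S3}. Second, along a coordinate
line, almost every point has a single scale at which $\MR(\vec f)$ can be
appreciably concave, namely the length of an extremal interval. This gives
Theorems \ref{thm1} and \ref{thm3} in Section \ref{S4}. Differentiating at
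an extremal interval is a device taken from \cite{Ta,AL,Lu1,We}, and the
use of translation invariance goes back to \cite{Ki,Ko1}. Section \ref{S5}
contains the counterexample. Theorem A is not used.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d$, $m$,
the exponents and $\mathcal B$. Also $a_+=\max\{a,0\}$,
$a_-=\max\{-a,0\}$, and $p'$ is the conjugate exponent of $p$.

\section{A one-sided characterization of smoothness}\label{S2}

\subsection{Notation and standard facts}
Fix an even real Schwartz function $\psi_0$ with $\widehat\psi_0(\xi)=1$
for $|\xi|\le1$ and $\widehat\psi_0(\xi)=0$ for $|\xi|\ge2$. Let
$\widehat\psi(\xi)=\widehat\psi_0(\xi)-\widehat\psi_0(2\xi)$, let
$\psi_j=2^{jd}\psi(2^j\cdot)$ for $j\ge1$, and put $P_jf=\psi_j*f$.
The pair $(X_s^{p,q},E^{p,q})$ stands either for $(B_s^{p,q},\ell^q(L^p))$
(the \emph{$B$-case}) or for $(F_s^{p,q},L^p(\ell^q))$ (the
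\emph{$F$-case}). For $X=X_s^{p,q}$ and $n\ge0$, set
$$[f]_{X,n}=\|(2^{js}P_jf)_{j\ge n}\|_{E^{p,q}},\qquad \|f\|_X=[f]_{X,0}.$$
If $f\in X$ and $q<\infty$, then $[f]_{X,n}\to0$ as $n\to\infty$.

Let $e_1,\ldots,e_d$ be the standard basis and let $D_l$ be the partial
derivative in the direction $e_l$. For $t\in\R$ and $k\in\mathbb Z$, define
\begin{gather*}
\Delta_t^lf(x)=f(x+te_l)-f(x),\qquad
A_k^lf(x)=2^{k-1}\int_{-2^{-k}}^{2^{-k}}f(x+\lambda e_l)\,d\lambda,\\
\delta_k^lf(x)=f(x+2^{-k}e_l)-2f(x)+f(x-2^{-k}e_l).
\end{gather*}
The index $l$ is dropped when it is fixed. We abbreviate
$M=\mathcal M_{\mathcal R}$, denote its iterates by $M^2,M^4$, and write
$\tM_l$ for the one-dimensional uncentered maximal operator in the
variable $x_l$. The following facts are standard for $1<p<\infty$.

\begin{enumerate}
\item[(P1)] $\tM_l$ and $M$ are bounded on $\ell^q(L^p)$ for
$1\le q\le\infty$, and on $L^p(\ell^q)$ for $1<q\le\infty$. This follows
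from the Fefferman--Stein inequality \cite{FS}, Fubini's theorem and
$M\le\tM_1\cdots\tM_d$.

\item[(P2)] Let $\Theta_k(x)=2^{kd}(1+2^k|x|)^{-d-1}$. The maps
$(v_k)\mapsto(A_k^lv_k)$ and $(v_k)\mapsto(\Theta_k*v_k)$ are bounded on
$E^{p,q}$ for $1\le q\le\infty$. This follows from (P1), using duality for
$L^p(\ell^1)$.

\item[(P3)] Let $g\ge0$ be lower semicontinuous, for instance $g=Mf$. Then
$g(x)\le Mg(x)$, and the mean of $g$ over any axis-parallel segment
containing $x$ is at most $Mg(x)$. To see this, apply Fatou's lemma to
thin rectangles.

\item[(P4)] $|D_l^\nu P_jf|\lesssim2^{j\nu}M(P_jf)$ for $\nu=0,1,2$,
because $\widehat{P_jf}$ is supported in $\{|\xi|\le2^{j+1}\}$.

\item[(P5)] If $s>0$ and $0<\beta<\min\{s,1\}$, then
$\|f\|_p\lesssim\|f\|_{X_s^{p,q}}$ and
$\|\Delta_t^lf\|_p\lesssim|t|^\beta\|f\|_{X_s^{p,q}}$. If $0<s<2$, then
$\|(2^{ks}\delta_k^lf)_{k\ge0}\|_{\ell^q(L^p)}\lesssim\|f\|_{B_s^{p,q}}$.
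Moreover $F_s^{p,q}\subset B_s^{p,\max\{p,q\}}$. See
\cite[Sections 2.3.2 and 2.5.12]{Tr}.
\end{enumerate}

\subsection{Preliminary lemmas}
The first lemma bounds a second difference by the negative parts of the
second differences at the same and at coarser scales.

\begin{lemma}\label{l2.1}
Let $U\in L^p(\R^d)$ and $1\le\gamma<\infty$. Fix $l$, and put
$u_k=\delta_kU$, $v_0=A_0|u_0|$ and $v_k=A_k((u_k)_-)$ for $k\ge1$. Then
for all $N\ge0$ and $0\le w\in C_c(\R^d)$,
\begin{equation}\label{2.1}
\int(A_N|u_N|)\,w\le C\sum_{k=0}^N2^{-(N-k)(2-1/\gamma)}
\int v_k\,\big(A_{k-2}(w^\gamma)\big)^{1/\gamma},
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $e=e_l$ and
$T_k\phi=\phi(\cdot+2^{-k}e)+2\phi+\phi(\cdot-2^{-k}e)$. The operator
$T_k$ is symmetric, and $u_{k-1}=T_ku_k$. For $0\le k\le N$ let
$$\phi_k(x)=\max\{A_Nw(x+\lambda e):|\lambda|\le2^{-k}-2^{-N}\}.$$
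These are nonnegative functions in $C_c(\R^d)$, and $\phi_N=A_Nw$. For
$k\ge1$, each of the values $\phi_{k-1}(x)$, $\phi_{k-1}(x\pm2^{-k}e)$ is
at least $\phi_k(x)$. Hence
$0\le T_k\phi_{k-1}-4\phi_k\le T_k\phi_{k-1}$, and
$$4\int u_k\phi_k-\int u_{k-1}\phi_{k-1}
=-\int u_k(T_k\phi_{k-1}-4\phi_k)\le\int(u_k)_-\,T_k\phi_{k-1}.$$
Multiply by $4^{k-1}$ and sum over $1\le k\le N$. Since
$|u_N|=u_N+2(u_N)_-$, we get
\begin{equation}\label{2.2}
4^N\int|u_N|\phi_N\le\int|u_0|\phi_0
+\sum_{k=1}^N4^{k-1}\int(u_k)_-\,T_k\phi_{k-1}
+2\cdot4^N\int(u_N)_-\phi_N.
\end{equation}

Let $W_k=(A_{k-2}(w^\gamma))^{1/\gamma}$. Suppose that
$|\lambda|\le3\cdot2^{-k}-2^{-N}$ and $|\mu|\le2^{-k}$. Then
$[\lambda-2^{-N},\lambda+2^{-N}]\subset[\mu-2^{2-k},\mu+2^{2-k}]$, so
Jensen's inequality gives
$$A_Nw(x+\lambda e)\le2^{(N-k+2)/\gamma}W_k(x+\mu e).$$
Averaging in $\mu$, we see that $\phi_k$ and (for $k\ge1$)
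$\frac14T_k\phi_{k-1}$ are at most $2^{(N-k+2)/\gamma}A_kW_k$. Insert
these bounds in \eqref{2.2}, divide by $4^N$ and use the symmetry of the
operators $A_k$. This proves \eqref{2.1}.
\end{proof}

For $U\in L^p$, $X=X_s^{p,q}$ and $n\ge0$, define
$$\mathcal S_{X,n}(U)=\sum_{l=1}^d
\big\|\big(2^{ks}A_k^l|\delta_k^lU|\big)_{k\ge n}\big\|_{E^{p,q}},\qquad
\mathcal N_{X,n}(U)=\sum_{l=1}^d
\big\|\big(2^{ks}A_k^l(\delta_k^lU)_-\big)_{k\ge n}\big\|_{E^{p,q}}.$$
We say that $X$ is \emph{subcritical} if $1\le q<\infty$ and
$$0<s<1+\frac1p\ \text{ in the $B$-case},\qquad
0<s<1+\frac1{\max\{p,q\}}\ \text{ in the $F$-case}.$$

\begin{proposition}\label{p2.2}
Let $U\in L^p(\R^d)$.
\begin{enumerate}
\item[(i)] If $X=X_s^{p,q}$ is subcritical, then
$\|U\|_X\lesssim\|U\|_p+\mathcal S_{X,0}(U)
\lesssim\|U\|_p+\mathcal N_{X,0}(U)$.
\item[(ii)] If $X=B_{1+1/p}^{p,1}$, then
$\|U\|_{B_{1+1/p}^{p,\infty}}\lesssim\|U\|_p+\mathcal N_{X,0}(U)$.
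\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: Reduction to second differences.} The function
$\sum_l\sin^2(\xi_l/2)$ is positive on the set $\{1/2\le|\xi|\le2\}$,
which supports $\widehat\psi$. So there is a Schwartz function $\chi$ with
$\widehat\psi(\xi)=-4\widehat\chi(\xi)\sum_l\sin^2(\xi_l/2)$. For $k\ge1$
this means that $P_kU=2^{kd}\chi(2^k\cdot)*\sum_l\delta_k^lU$. Since
$2^{kd}|\chi(2^k\cdot)|\lesssim\Theta_k\lesssim A_k^l\Theta_k$, we have
$$|P_kU|\lesssim\sum_{l=1}^d\Theta_k*A_k^l|\delta_k^lU|.$$
By (P2), $\|U\|_X\lesssim\|U\|_p+\mathcal S_{X,0}(U)$ for all $s>0$ and
$1\le q\le\infty$. From now on we fix $l$ and use the notation of Lemma
\ref{l2.1}. Note that
\begin{equation}\label{2.3}
\|(2^{ks}v_k)_{k\ge0}\|_{E^{p,q}}\lesssim\|U\|_p+\mathcal N_{X,0}(U).
\end{equation}

{\it Step 2: The $B$-case.} Take $\gamma=p'$ in \eqref{2.1}. Then
$2-1/\gamma=1+1/p$ and
$\|(A_{k-2}(w^\gamma))^{1/\gamma}\|_{p'}=\|w\|_{p'}$. By duality,
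$$2^{Ns}\|A_N|u_N|\|_p\lesssim
\sum_{k=0}^N2^{-(N-k)(1+1/p-s)}\,2^{ks}\|v_k\|_p.$$
If $s<1+1/p$, Young's inequality for sequences and \eqref{2.3} give (i).
If $s=1+1/p$, we take the supremum over $N$ and obtain (ii).

{\it Step 3: The $F$-case.} Since
$s<1+1/\max\{p,q\}=2-1/\min\{p',q'\}$, we can choose
$1<\gamma<\min\{p',q'\}$ with $\eta:=2-1/\gamma-s>0$. Let $(w_N)_{N\ge0}$
be a sequence of nonnegative functions in $C_c(\R^d)$, only finitely many
of them nonzero. By \eqref{2.1} with $N=k+j$,
\begin{align*}
\sum_{N\ge0}2^{Ns}\int(A_N|u_N|)\,w_N
&\lesssim\sum_{j\ge0}2^{-\eta j}\int\sum_{k\ge0}2^{ks}v_k
\big(\tM_l(w_{k+j}^\gamma)\big)^{1/\gamma}\\
&\lesssim\|(2^{ks}v_k)_k\|_{L^p(\ell^q)}\|(w_N)_N\|_{L^{p'}(\ell^{q'})}.
\end{align*}
In the last line we used H\"older's inequality and (P1) on
$L^{p'/\gamma}(\ell^{q'/\gamma})$. Duality and \eqref{2.3} finish the
proof.
\end{proof}

The next lemma reduces boundedness and continuity to one tail estimate.

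\begin{lemma}\label{l2.3}
Let $\mathcal B$ be admissible, let $X=X_s^{p,q}$ be subcritical, and let
$Y_i=X_s^{p_i,\tilde q}$ with $1\le\tilde q\le\infty$. Suppose that for
some $\epsilon>0$, all $n\ge0$ and all $\vec f\in\prod_iY_i$,
\begin{equation}\label{2.4}
\mathcal N_{X,2n}(\MB(\vec f))\lesssim\sum_{i=1}^m
\big([f_i]_{Y_i,n}+2^{-\epsilon n}\|f_i\|_{Y_i}\big)
\prod_{\nu\ne i}\|f_\nu\|_{Y_\nu}.
\end{equation}
Then $\MB$ is bounded from $\prod_iY_i$ to $X$. It is continuous if
$\tilde q<\infty$.
\end{lemma}

\begin{proof}
{\it Step 1: The boundedness part.} Let $U=\MB(\vec f)$. Admissibility
gives $U\lesssim\prod_iMf_i$, so
$\|U\|_p\lesssim\prod_i\|f_i\|_{p_i}$. Proposition \ref{p2.2} and
\eqref{2.4} with $n=0$ now yield
$\|U\|_X+\mathcal S_{X,0}(U)\lesssim\prod_i\|f_i\|_{Y_i}$.

{\it Step 2: The continuity part.} Let $f_{i,j}\to f_i$ in $Y_i$ as
$j\to\infty$, and let $U_j=\MB(f_{1,j},\ldots,f_{m,j})$. From
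$$|U_j-U|\lesssim\sum_iM(f_{i,j}-f_i)\prod_{\nu<i}Mf_\nu
\prod_{\nu>i}Mf_{\nu,j}$$
we get $\|U_j-U\|_p\to0$. We apply Proposition \ref{p2.2} to $U_j-U$. The
terms with $k<2n$ are bounded by $C_n\|U_j-U\|_p$. For the other terms we
use $(\delta_k^l(U_j-U))_-\le(\delta_k^lU_j)_-+|\delta_k^lU|$. Thus
$$\|U_j-U\|_X\lesssim C_n\|U_j-U\|_p+\mathcal N_{X,2n}(U_j)
+\mathcal S_{X,2n}(U).$$
The right side of \eqref{2.4} is continuous in $\vec f$. Therefore
$$\limsup_{j\to\infty}\|U_j-U\|_X\lesssim
\sum_i\big([f_i]_{Y_i,n}+2^{-\epsilon n}\|f_i\|_{Y_i}\big)
\prod_{\nu\ne i}\|f_\nu\|_{Y_\nu}+\mathcal S_{X,2n}(U).$$
This tends to $0$ as $n\to\infty$, because $q,\tilde q<\infty$ and
$\mathcal S_{X,0}(U)<\infty$.
\end{proof}

\section{Properties on Besov spaces and for general bases}\label{S3}

\begin{proposition}\label{p3.1}
Let $\mathcal B$ be admissible and $0<s<2$. Let $1\le q<\infty$ in the
$B$-case and $1<q<\infty$ in the $F$-case. Then \eqref{2.4} holds with
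$X=X_s^{p,q}$ and $Y_i=X_s^{p_i,q}$.
\end{proposition}

\begin{proof}
Fix $l$, and let $e=e_l$, $U=\MB(\vec f)$ and $t=2^{-k}$, $k\ge0$.

{\it Step 1: A pointwise estimate.} For $Q\in\mathcal B$ and measurable
functions $\theta_i:Q\to[-1,1]$, put
$$a_i(x)=\frac1{|Q|}\int_Q\theta_i(y)f_i(x+y)\,dy,\qquad
a=\prod_{i=1}^ma_i.$$
At every point, $U$ is the supremum of $a$ over all choices of $Q$ and
$\theta_i$. Since $\delta_kU\ge\delta_ka-2(U-a)$, it follows that
\begin{equation}\label{3.1}
(\delta_kU)_-\le\sup_{Q,\theta_i}|\delta_ka|\qquad\text{a.e.}
\end{equation}
Let $|\lambda|\le t$. To compute $\delta_ka(x+\lambda e)$, write
$a_i(x+\mu e)=a_i(x)+\Delta_\mu a_i(x)$ for
$\mu\in\{\lambda-t,\lambda,\lambda+t\}$ and expand the products. The terms
containing no difference cancel. The terms containing exactly one add up to
$\sum_i\delta_ka_i(x+\lambda e)\prod_{\nu\ne i}a_\nu(x)$. Moreover
$|a_i|\lesssim Mf_i$, $|\Delta_\mu a_i|\lesssim M(\Delta_\mu f_i)$ and
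$|\delta_ka_i|\lesssim M(\delta_kf_i)$. Using \eqref{3.1} and averaging in
$\lambda$, we obtain
\begin{equation}\label{3.2}
A_k(\delta_kU)_-\lesssim\sum_{i=1}^mA_kM(\delta_kf_i)
\prod_{\nu\ne i}Mf_\nu+\rho_k,
\end{equation}
where
$$\rho_k=\frac1t\int_{-2t}^{2t}
\sum_{\substack{S\subset\{1,\ldots,m\}\\ \#S\ge2}}\
\prod_{i\in S}M(\Delta_\mu f_i)\prod_{\nu\notin S}Mf_\nu\,d\mu.$$

{\it Step 2: The remainder.} Choose $s/2<\beta<\min\{s,1\}$. By H\"older's
inequality and (P5),
$\|\rho_k\|_p\lesssim2^{-2\beta k}\prod_i\|f_i\|_{Y_i}$. Hence
\begin{equation}\label{3.3}
\|(2^{ks}\rho_k)_{k\ge2n}\|_{E^{p,q}}\le\sum_{k\ge2n}2^{ks}\|\rho_k\|_p
\lesssim2^{-2n(2\beta-s)}\prod_i\|f_i\|_{Y_i}.
\end{equation}

{\it Step 3: The main terms.} Let $f=f_i$. If $j\le k$, then Taylor's
formula, (P4) and (P3) give
$$|\delta_kP_jf|\le2t^2A_k|D_l^2P_jf|\lesssim4^{j-k}M^2(P_jf).$$
If $j>k$, then $A_kM(\delta_kP_jf)\le8A_{k-1}M(P_jf)$, since $M$ is
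sublinear and commutes with translations. By (P3), in both cases
$A_kM(\delta_kP_jf)\lesssim\min\{4^{j-k},1\}M^4(P_jf)$. With
$\eta=\min\{s,2-s\}$ we conclude that
$$2^{ks}A_kM(\delta_kf)\lesssim
\sum_{j\ge0}2^{-\eta|j-k|}\,2^{js}M^4(P_jf).$$
Let $k\ge2n$ and split the sum into $j\ge n$ and $j<n$. In the second part
$|j-k|>n$. So (P1) and Young's inequality give
\begin{equation}\label{3.4}
\|(2^{ks}A_kM(\delta_kf_i))_{k\ge2n}\|_{E^{p_i,q}}
\lesssim[f_i]_{Y_i,n}+2^{-\eta n}\|f_i\|_{Y_i}.
\end{equation}
The factors $Mf_\nu$ in \eqref{3.2} do not depend on $k$. Thus
\eqref{2.4} follows from \eqref{3.2}--\eqref{3.4} and H\"older's
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Parts (i) and (iii) follow from Proposition \ref{p3.1} and Lemma
\ref{l2.3}. For (ii), apply Proposition \ref{p3.1} in the $B$-case with
$s=1+1/p<2$, $q=1$ and $n=0$, and then Proposition \ref{p2.2}(ii).
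\end{proof}

Taking $\mathcal B=\{R\in\mathcal R:0\in R\}$, we obtain the positive
assertions of Theorem \ref{thm2}.

\section{Properties on Triebel--Lizorkin and Sobolev spaces}\label{S4}

When $q>p$, Theorem \ref{thm4} does not reach $1+1/p$. We shall show that
for $\MR$ the negative parts of the second differences are summable over
the scales. Proposition \ref{p2.2} can then be used with $q=1$.

\subsection{Preliminary lemmas}
In this subsection we work on $\R$. For a locally absolutely continuous
function $U$ and $t>0$, define at the points of differentiability
\begin{equation}\label{4.1}
g_t(z)=\min\Big\{|U'(z)|,\ \sup_{0<|\tau|\le t}
\frac{(U(z)+\tau U'(z)-U(z+\tau))_+}{|\tau|}\Big\}.
\end{equation}
This measurable function is small if the tangent at $z$ is almost
horizontal, and also if the tangent lies almost below the graph.

\begin{lemma}\label{l4.1}
For every $k$ we have $(\delta_kU)_-\le4\cdot2^{-k}A_kg_{2^{1-k}}$.
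\end{lemma}

\begin{proof}
Fix $x$, and let $t=2^{-k}$, $a=x-t$ and $b=x+t$. Let $L$ be the affine
function which agrees with $U$ at $a$ and $b$, and let $V=U-L$. After a
reflection we may assume $L'\ge0$. Since $\delta_kU(x)=-2V(x)$, we may
also assume $V(x)>0$. Let $c$ be the largest zero of $V$ in $[a,x)$.

For almost every $z\in(c,x)$ we have $V'(z)=U'(z)-L'\le|U'(z)|$. With
$\tau=b-z\in(0,2t]$, we also have
$$\frac{U(z)+\tau U'(z)-U(b)}{\tau}=\frac{V(z)}\tau+V'(z)\ge V'(z).$$
Hence $V'\le g_{2t}$ a.e. on $(c,x)$, and
$V(x)\le\int_a^bg_{2t}=2tA_kg_{2t}(x)$.
\end{proof}

\begin{lemma}\label{l4.2}
Let $0<\sigma<1$ and let $\mathcal J$ be a nonempty finite set. For
$J\in\mathcal J$ and $1\le i\le m$, let $h_i^J\in W^{1,p_i}(\R)$ and
$G_i^J,H_i^J\in L^{p_i}(\R)$ be nonnegative. Assume that for almost every
pair $(y,z)$ with $y<z$,
\begin{equation}\label{4.2}
(h_i^J)'(y)-(h_i^J)'(z)\le(z-y)^\sigma\big(G_i^J(y)+G_i^J(z)\big)
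+(z-y)\big(H_i^J(y)+H_i^J(z)\big).
\end{equation}
Put
\begin{align*}
U(z)&=\max_J\sup_{a<z<b}\prod_i\frac1{b-a}\int_a^bh_i^J,\qquad
\mathbf G=\max_J\sum_i\tM G_i^J\prod_{\nu\ne i}\tM h_\nu^J,\\
\mathbf H&=\max_J\Big(\sum_i\tM H_i^J\prod_{\nu\ne i}\tM h_\nu^J
+\sum_{i\ne j}\tM\big((h_i^J)'\big)\tM\big((h_j^J)'\big)
\prod_{\nu\ne i,j}\tM h_\nu^J\Big).
\end{align*}
Then for every $N\ge0$, with a constant independent of $\mathcal J$ and
$N$,
\begin{equation}\label{4.3}
\Big\|\sum_{k\ge N}2^{k(1+\sigma)}A_k(\delta_kU)_-\Big\|_{L^p(\R)}
\lesssim\|\mathbf G\|_{L^p(\R)}+2^{-N(1-\sigma)}\|\mathbf H\|_{L^p(\R)}.
\end{equation}
\end{lemma}

\begin{proof}
We use the representatives of the $h_i^J$ which are bounded and uniformly
continuous. The inequality
$$|\Delta_\tau U|\le\sum_J\sum_i\tM(\Delta_\tau h_i^J)
\prod_{\nu<i}\tM h_\nu^J\prod_{\nu>i}\tM h_\nu^J(\cdot+\tau)$$
shows that $U$ is continuous and that
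$\|\Delta_\tau U\|_p=O(|\tau|)$. So $U$ is locally absolutely continuous.

Let $z$ be a point at which $U$ and all $h_i^J$ are differentiable. We
claim that there is $r=r(z)>0$ such that
\begin{equation}\label{4.4}
g_t(z)\lesssim\min\{r^\sigma,tr^{\sigma-1}\}\,\mathbf G(z)+t\,\mathbf H(z)
\qquad\text{for all }t>0.
\end{equation}
This is trivial if $U'(z)=0$. The hypothesis \eqref{4.2} is invariant
under reflection, so we may assume $U'(z)>0$.

{\it Step 1: An extremal interval.} Choose $J$ which attains the maximum
in the definition of $U(z)$, and omit it from the notation. For $a\le b$
let
$$\Lambda_i(a,b)=\int_0^1h_i(a+\theta(b-a))\,d\theta,\qquad
\Phi=\prod_i\Lambda_i.$$
The function $\Phi$ is continuous, and
\begin{equation}\label{4.5}
U(y)\ge\Phi(a,b)\qquad\text{whenever }a\le y\le b.
\end{equation}
By H\"older's inequality, $\Phi(a,b)\to0$ as $b-a\to\infty$. Hence
$U(z)=\Phi(a_0,b)$ for some $a_0\le z\le b$. If $a_0<z$, then
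$U\ge U(z)$ on $[a_0,z]$, contradicting $U'(z)>0$. Thus $a_0=z$.

Suppose that $b=z$. Then $U\ge\prod_ih_i$ with equality at $z$, so
$(\prod_ih_i)'(z)=U'(z)$. As $\tau\downarrow0$ we get
$\Phi(z,z+\tau)=U(z)+\frac\tau2U'(z)+o(\tau)$, which contradicts
\eqref{4.5}. Consequently $r:=b-z>0$.

On $\{a<b\}$ the functions $\Lambda_i$ are of class $C^1$, with
\begin{equation}\label{4.6}
\begin{aligned}
\partial_a\Lambda_i&=\frac{\Lambda_i-h_i(a)}{b-a}
=\int_0^1(1-\theta)h_i'(a+\theta(b-a))\,d\theta,\\
\partial_b\Lambda_i&=\frac{h_i(b)-\Lambda_i}{b-a}
=\int_0^1\theta h_i'(a+\theta(b-a))\,d\theta.
\end{aligned}
\end{equation}
By \eqref{4.5}, $\Phi(z,\cdot)$ has a maximum at $b$, and $\Phi(\cdot,b)$
touches $U$ from below at $z$. Therefore
\begin{equation}\label{4.7}
\partial_b\Phi(z,b)=0,\qquad\partial_a\Phi(z,b)=U'(z).
\end{equation}
In the next two steps, $\Omega_i=r^\sigma G_i+rH_i$.

{\it Step 2: The case $t>r/2$.} By \eqref{4.6} and \eqref{4.7},
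$$U'(z)=(\partial_a\Phi-\partial_b\Phi)(z,b)
=\sum_i\int_0^1(1-2\theta)h_i'(z+\theta r)\,d\theta
\prod_{\nu\ne i}\Lambda_\nu(z,b).$$
The integral here equals
$$2\iint_{0<\theta<\theta'<1}(\theta'-\theta)
\big(h_i'(z+\theta r)-h_i'(z+\theta'r)\big)\,d\theta\,d\theta'.$$
By \eqref{4.2}, it is at most
$2\int_0^1\Omega_i(z+\theta r)\,d\theta\le2\tM\Omega_i(z)$. Since
$0\le\Lambda_\nu(z,b)\le\tM h_\nu(z)$, we obtain
$$0<U'(z)\lesssim r^\sigma\mathbf G(z)+r\mathbf H(z).$$
As $g_t(z)\le U'(z)$, this proves \eqref{4.4} for $t>r/2$.

{\it Step 3: The case $t\le r/2$.} Keep $b$ fixed and let $|a-z|\le r/2$.
Then $r/2\le b-a\le3r/2$, and the mean of any $|u|$ over $[a,b]$ is at
most $3\tM u(z)$. In particular,
$$0\le\Lambda_i(a,b)\le3\tM h_i(z),\qquad
|\partial_a\Lambda_i(a,b)|\le3\tM(h_i')(z).$$
By \eqref{4.6}, $\partial_a\Lambda_i(\cdot,b)$ is absolutely continuous on
this range of $a$. For almost every such $a$, \eqref{4.2} gives
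\begin{align*}
\partial_a^2\Lambda_i(a,b)&=\frac{2\partial_a\Lambda_i(a,b)-h_i'(a)}{b-a}
=\frac2{b-a}\int_0^1(1-\theta)\big(h_i'(a+\theta(b-a))-h_i'(a)\big)\,d\theta\\
&\ge-\frac Cr\big(\Omega_i(a)+\tM\Omega_i(z)\big).
\end{align*}
The product rule then yields
$$\partial_a^2\Phi(a,b)\ge-\frac Cr\sum_i\big(\Omega_i(a)+\tM\Omega_i(z)\big)
\prod_{\nu\ne i}\tM h_\nu(z)-C\mathbf H(z).$$
For $|\tau|\le r/2$ we have
$\int_0^\tau(\tau-\lambda)\Omega_i(z+\lambda)\,d\lambda
\le\tau^2\tM\Omega_i(z)$. Hence \eqref{4.5}, \eqref{4.7} and Taylor's
formula give
\begin{align*}
U(z+\tau)-U(z)-\tau U'(z)
&\ge\int_0^\tau(\tau-\lambda)\,\partial_a^2\Phi(z+\lambda,b)\,d\lambda\\
&\ge-C\tau^2\big(r^{\sigma-1}\mathbf G(z)+\mathbf H(z)\big).
\end{align*}
In view of \eqref{4.1}, this proves \eqref{4.4} for $t\le r/2$.

{\it Step 4: Summation over the scales.} Since $0<\sigma<1$, the sum
$\sum_{k\in\mathbb Z}2^{k\sigma}\min\{r^\sigma,2^{1-k}r^{\sigma-1}\}$ is
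bounded independently of $r$. So \eqref{4.4} implies
$$\sum_{k\ge N}2^{k\sigma}g_{2^{1-k}}\lesssim
\mathbf G+2^{-N(1-\sigma)}\mathbf H\qquad\text{a.e.}$$
By Lemma \ref{l4.1},
$2^{k(1+\sigma)}A_k(\delta_kU)_-\le4A_kA_k(2^{k\sigma}g_{2^{1-k}})$. Two
applications of (P2) on $L^p(\ell^1)$ give \eqref{4.3}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm3}}

\begin{proposition}\label{p4.3}
Let $1<s<2$. Then \eqref{2.4} holds for $\MR$, with $X=F_s^{p,1}$,
$Y_i=F_s^{p_i,\infty}$ and $\epsilon=2-s$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $l=1$. Let $\sigma=s-1$, fix $n\ge0$, and
write $x=(z,x')\in\R\times\R^{d-1}$. If $d=1$, the variable $x'$ and the
averages over $J$ below are simply omitted.

{\it Step 1: A one-sided Taylor inequality.} Put
$$G_i=\sup_{j\ge n}2^{js}M^2(P_jf_i),\qquad
H_i=\sum_{0\le j<n}4^jM^2(P_jf_i).$$
By (P1),
\begin{equation}\label{4.8}
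\|G_i\|_{p_i}\lesssim[f_i]_{Y_i,n},\qquad
\|H_i\|_{p_i}\lesssim2^{n(2-s)}\|f_i\|_{Y_i}.
\end{equation}
For a smooth function $u$, the remainder
$u(x+\tau e_1)-u(x)-\tau D_1u(x)$ equals both
$$\int_0^\tau\big(D_1u(x+\lambda e_1)-D_1u(x)\big)\,d\lambda
\quad\text{and}\quad
\int_0^\tau(\tau-\lambda)D_1^2u(x+\lambda e_1)\,d\lambda.$$
For $u=P_jf_i$ it is therefore bounded in absolute value by
$C\min\{2^j|\tau|,4^j\tau^2\}M^2(P_jf_i)(x)$, by (P3) and (P4). Since
$1<s<2$, the series $\sum_jP_jf_i$ converges in $W^{1,p_i}$, and
$\sum_j2^{-js}\min\{2^j|\tau|,4^j\tau^2\}\lesssim|\tau|^s$. Thus, for each
$\tau$ and almost every $x$,
$$|f_i(x+\tau e_1)-f_i(x)-\tau D_1f_i(x)|
\le C\big(|\tau|^sG_i(x)+\tau^2H_i(x)\big).$$
Now $|f_i(x+\tau e_1)|\ge f_i(x+\tau e_1)\sgn f_i(x)$, and
$D_1|f_i|=\sgn(f_i)D_1f_i$ a.e. It follows that
\begin{equation}\label{4.9}
|f_i|(x+\tau e_1)\ge|f_i|(x)+\tau D_1|f_i|(x)
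-C\big(|\tau|^sG_i(x)+\tau^2H_i(x)\big).
\end{equation}

{\it Step 2: Reduction to one variable.} For an open axis-parallel
rectangle $J\subset\R^{d-1}$, let $h_i^J(z)$, $G_i^J(z)$ and $H_i^J(z)$ be
the means over $J$ of $|f_i|(z,\cdot)$, $CG_i(z,\cdot)$ and
$CH_i(z,\cdot)$, with $C$ as in \eqref{4.9}. Then
$h_i^J\in W^{1,p_i}(\R)$, and its derivative is the mean of
$D_1|f_i|(z,\cdot)$. Averaging \eqref{4.9} and using Fubini's theorem, we
find that for almost every $(y,z)\in\R^2$,
$$h_i^J(y)\ge h_i^J(z)+(y-z)(h_i^J)'(z)-|y-z|^sG_i^J(z)-|y-z|^2H_i^J(z).$$
Adding the same inequality with $y$ and $z$ interchanged gives
\eqref{4.2}.

Fix $x'$, and enumerate the rectangles with rational vertices which contain
$x'$ as $J_1,J_2,\ldots$. Let $U_\kappa$ be the function of Lemma
\ref{l4.2} for $\mathcal J=\{J_1,\ldots,J_\kappa\}$. As
$\kappa\to\infty$, $U_\kappa$ increases pointwise to
$\MR(\vec f)(\cdot,x')$. For almost every $x'$ this limit is finite a.e.

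If $x'\in J$, then $I\times J$ is a competitor for $M$ at $(z,x')$
whenever $I$ is an open interval containing $z$. Therefore, uniformly in
$\kappa$, we have $\mathbf G\lesssim\mathcal G(\cdot,x')$ and
$\mathbf H\lesssim\mathcal H(\cdot,x')$, where
\begin{align*}
\mathcal G&=\sum_iMG_i\prod_{\nu\ne i}Mf_\nu,\\
\mathcal H&=\sum_iMH_i\prod_{\nu\ne i}Mf_\nu
+\sum_{i\ne j}M(D_1f_i)M(D_1f_j)\prod_{\nu\ne i,j}Mf_\nu.
\end{align*}

{\it Step 3: Conclusion.} Apply \eqref{4.3} to $U_\kappa$ with $N=2n$, and
let $\kappa\to\infty$ by Fatou's lemma. Taking the $L^p$ norm in $x'$, we
arrive at
$$\Big\|\sum_{k\ge2n}2^{ks}A_k^1\big(\delta_k^1\MR(\vec f)\big)_-\Big\|_p
\lesssim\|\mathcal G\|_p+2^{-2n(2-s)}\|\mathcal H\|_p.$$
By \eqref{4.8}, H\"older's inequality and $Y_i\subset W^{1,p_i}$,
$$\|\mathcal G\|_p\lesssim\sum_i[f_i]_{Y_i,n}\prod_{\nu\ne i}\|f_\nu\|_{Y_\nu},
\qquad\|\mathcal H\|_p\lesssim2^{n(2-s)}\prod_i\|f_i\|_{Y_i}.$$
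This proves \eqref{2.4}.
\end{proof}

\begin{proof}[Proof of the positive assertions of Theorems \ref{thm1} and
\ref{thm3}]
Let $1<s<1+1/p$. Then $F_s^{p,1}$ is subcritical. By Proposition
\ref{p4.3}, \eqref{2.4} holds with $Y_i=F_s^{p_i,\infty}$. It also holds
with $Y_i=F_s^{p_i,q}$, since this only increases the right side. Lemma
\ref{l2.3} now gives Theorem \ref{thm3}(ii).

Because $F_s^{p,1}\subset F_s^{p,q}$ and
$F_s^{p_i,q}\subset F_s^{p_i,\infty}$, the sufficiency in Theorem
\ref{thm3}(i) follows for $1<s<1+1/p$. For $0<s\le1$ it is contained in
Theorem \ref{thm4}(iii). Theorem \ref{thm1} is the case $q=2$.
\end{proof}

\section{Sharpness of the range}\label{S5}

The following proposition gives all the negative assertions of Theorems
\ref{thm1}--\ref{thm3}.

\begin{proposition}\label{p5.1}
There is $f\in C_c^\infty(\R^d)$ such that $\MR(f,\ldots,f)$ belongs
neither to $B_s^{p,q}$ nor to $F_s^{p,q}$, for any $s\ge1+1/p$ and
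$1\le q<\infty$.
\end{proposition}

\begin{proof}
Take nonzero, nonnegative functions $\varphi\in C_c^\infty(\R)$ and
$\zeta\in C_c^\infty(\R^{d-1})$, with $\varphi$ even and supported in
$\{1\le|z|\le2\}$. (If $d=1$, the factor $\zeta$ is omitted.) Let
$f(z,x')=\varphi(z)\zeta(x')$ and $\omega=\tM\varphi$. Then
$$U(z,x'):=\MR(f,\ldots,f)(z,x')=\omega(z)^m\,(M\zeta(x'))^m.$$
Since $\varphi$ is bounded and Lipschitz, so are $\omega$ and $\omega^m$.

For $a<0<b$, the mean of $\varphi$ over $(a,b)$ is a convex combination of
its means over $(a,0)$ and $(0,b)$. By evenness,
$\omega(0)=b_0^{-1}\int_0^{b_0}\varphi>0$ for some $b_0\in(1,2]$. For
$0<t<1$,
$$\omega(\pm t)\ge\frac1{b_0-t}\int_t^{b_0}\varphi
=\frac{b_0}{b_0-t}\,\omega(0)\ge\Big(1+\frac t2\Big)\omega(0).$$
Thus $\delta_k(\omega^m)(0)\ge2^{-k}\omega(0)^m$ for $k\ge1$. By the
Lipschitz property, there is $c>0$ such that
$\delta_k(\omega^m)(z)\ge c2^{-k}$ whenever $|z|\le c2^{-k}$ and $k\ge1$.
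Hence, for some $c'>0$,
$$2^{k(1+1/p)}\|\delta_k^1U\|_p\ge c'\qquad\text{for all }k\ge1.$$
By (P5), $U\notin B_{1+1/p}^{p,\tilde q}$ for every finite $\tilde q$. For
$s\ge1+1/p$, both $B_s^{p,q}$ and $F_s^{p,q}$ are contained in
$B_{1+1/p}^{p,\max\{p,q\}}$. The proposition follows.
\end{proof}

\end{document}
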